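\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\N}{\mathds{N}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Mean ergodicity without weak almost periodicity]{Mean ergodicity without weak almost periodicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerlach and Gl\"uck proved that every countably order complete Banach lattice which is not a KB-space carries a positive, power-bounded and mean ergodic operator that is not weakly almost periodic. We give a short proof. The main step is a new example on $c_0$: a shift which feeds one cycle of each finite length. Its powers are given by a one-line formula, from which all the required properties can be read off.
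\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

For a bounded linear operator $T$ on a Banach space $X$ we write
\[ A_N(T) \coloneqq \frac1N \sum_{n=0}^{N-1} T^n \qquad (N\in\N). \]
One calls $T$ \emph{mean ergodic} if these averages converge strongly, and \emph{weakly almost periodic} if all orbits of $T$ are relatively weakly compact. The second property implies the first \cite[Thm~8.20]{efhn2015}. The converse fails; see \cite[Exa~8.27]{efhn2015} for an example on $c_0$ and \cite[Prop~2.7]{abdalaoui2026} for an invertible isometry on a separable space.

For positive operators on a Banach lattice the answer depends on the lattice. The two properties agree for positive contractions on $L^1$-spaces \cite{komornik1993,kornfeld2000}, whereas Sine \cite{sine1976} separated them on a $C(K)$-space. Emel'yanov asked what happens in other Banach lattices \cite[Section~3.1]{emelyanov2007}. Gerlach and Gl\"uck \cite{gg2019} found positive, power-bounded counterexamples on $c_0$ and on $\ell^\infty$, and deduced that one exists on every countably order complete Banach lattice which is not a KB-space. We know of no other proof of their theorem.

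Most of the work in \cite{gg2019} goes into the example on $c_0$. It is a weighted graph in which a ray feeds infinitely many infinite ladders with exponentially spaced rungs, in the tradition of Foguel's operator \cite{foguel1964}. Its analysis uses a path formula for the norms of the powers, the dual criterion for mean ergodicity, and a separate ergodic theorem for the powers.

In Section~\ref{sec:c0} we keep the ray and replace the $k$th ladder by a cycle of length $k$. No weights are needed, and everything reduces to counting the solutions of one congruence. In Section~\ref{sec:linfty} we give a direct verification of the example on $\ell^\infty$ from \cite{gg2019} and prove the main result, Theorem~\ref{thm:KB}. Beyond elementary facts, the proof quotes only the classical characterization of KB-spaces by the absence of $c_0$. Section~\ref{sec:powers}, which is independent of the rest, shortens the proof of the ergodic theorem for powers.

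All spaces are real and all operators are linear. We use the basic facts about positive operators and band projections from \cite[Chapter~1]{meyer1991}. Results of \cite{gg2019} are numbered as in the arXiv version.

\section{A simple counterexample on $c_0$}
\label{sec:c0}

The idea is shown in Figure~\ref{fig:cycles}. A particle travels along a ray and leaves a copy of itself in each cycle that it passes. The copy in the $k$th cycle spends only the fraction $1/k$ of its time at any given vertex, so the averages vanish at infinity. The copies themselves never fade, so the orbit has no cluster point in $c_0$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9,thick]
\begin{scope}[every node/.style={circle,draw,minimum size=23pt,inner sep=0pt,font=\small}]
\node (e0) at (0,0) {$e_0$};
\node (e1) at (3,0) {$e_1$};
\node (e2) at (6,0) {$e_2$};
\node (f10) at (0,-1.5) {$f_{1,0}$};
\node (f20) at (3,-1.5) {$f_{2,0}$};
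\node (f21) at (3,-3) {$f_{2,1}$};
\node (f30) at (6,-1.5) {$f_{3,0}$};
\node (f31) at (5.1,-3) {$f_{3,1}$};
\node (f32) at (6.9,-3) {$f_{3,2}$};
\end{scope}
\node (e3) at (9,0) {$\cdots$};
\path[->] (e0) edge (e1) (e1) edge (e2) (e2) edge (e3)
 (e0) edge (f10) (e1) edge (f20) (e2) edge (f30)
 (f10) edge[loop below] (f10)
 (f20) edge[bend right] (f21) (f21) edge[bend right] (f20)
 (f30) edge (f31) (f31) edge (f32) (f32) edge (f30);
\end{tikzpicture}
\caption{The operator $T$ maps each unit vector to the sum of its successors.}
\label{fig:cycles}
\end{figure}

\begin{example}
\label{exa:c0}
There is a positive operator $T$ on $c_0$ which is not weakly almost periodic, although $\sup_n\norm{T^n}\le 2$ and every power of $T$ is mean ergodic.
\end{example}

\begin{proof}
We index the coordinates of $c_0$ by the countable set consisting of the \emph{ray} $\N_0$ and the \emph{cycles} $\{k\}\times\Z/k\Z$, $k\in\N$. Denote the corresponding unit vectors by $e_m$ and $f_{k,j}$, where $j$ is read modulo $k$. On the finitely supported vectors define $T$ by
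\[ Te_m \coloneqq e_{m+1}+f_{m+1,0}, \qquad Tf_{k,j}\coloneqq f_{k,j+1}. \]
Since $f_{k,0}=f_{k,k}$, induction on $n$ gives
\[ T^ne_m = e_{m+n}+\sum_{k=m+1}^{m+n} f_{k,m+n}, \qquad T^nf_{k,j}=f_{k,j+n}. \]
Thus $T^ne_m$ takes only the values $0$ and $1$, and
\begin{equation}
\label{eq:orbit}
(T^ne_m)(k,j)=1 \quad\Longleftrightarrow\quad m<k\le m+n \ \text{ and }\ m+n\equiv j \pmod k .
\end{equation}

\emph{Power-boundedness.} Fix $n$. For given $(k,j)$, at most one $m$ satisfies \eqref{eq:orbit}, because $0\le m<k$. So the vectors $T^ne_m$ have pairwise disjoint supports, and so do the unit vectors $T^nf_{k,j}$. Hence $\norm{T^nx}\le2\norm{x}$ for finitely supported $x$, and $T$ extends to a positive operator on $c_0$ with $\norm{T^n}\le 2$ for all $n$.

\emph{Failure of weak almost periodicity.} By \eqref{eq:orbit} we have $(T^{n!}e_0)(k,0)=1$ whenever $n\ge k$. A weak cluster point of the sequence $(T^{n!}e_0)$ would therefore equal $1$ at $(k,0)$ for every $k$. No element of $c_0$ does so.

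\emph{Mean ergodicity.} As $T$ is power-bounded, it suffices to show that the averages converge on the unit vectors. Each $f_{k,j}$ has a periodic orbit, so we only need to consider $e_m$. Let $k>m$. The congruence in \eqref{eq:orbit} has $N/k$ solutions $n\in\{0,\dots,N-1\}$, up to an error of at most $1$, and at most one of them violates $k\le m+n$. Therefore
\begin{equation}
\label{eq:count}
\abs[\Big]{\big(A_N(T)e_m\big)(k,j)-\frac1k}\le\frac2N \qquad\text{for all } k>m \text{ and all } j.
\end{equation}
On the ray and on the remaining cycles, $A_N(T)e_m$ lies between $0$ and $1/N$. Hence $A_N(T)e_m$ converges uniformly, that is, in $c_0$.

The same count applies to $T^r$ for $r\in\N$. The congruence becomes $m+rn\equiv j \pmod k$, and its solution set is either empty or a residue class modulo $k/\gcd(k,r)$. So \eqref{eq:count} holds for $T^r$ with $1/k$ replaced by $0$ or by $\gcd(k,r)/k$, respectively, and the rest of the argument is unchanged.
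\end{proof}

\begin{rem}
The operator in \cite[Exa~2.6]{gg2019} has the power bound $4$, and its averages tend to $0$. Ours has a non-zero mean ergodic projection. This is irrelevant for Theorem~\ref{thm:KB}, and it is what allows us to use finite cycles. Setting $Te_m\coloneqq e_{m+1}+\eps f_{m+1,0}$ lowers the power bound to $1+\eps$, for any $\eps>0$, with the same proof.
\end{rem}

\section{A counterexample on $\ell^\infty$ and the main theorem}
\label{sec:linfty}

The next operator is the one from \cite[Exa~3.1]{gg2019}, where it is adapted from \cite[Section~V.5]{schaefer1974}. Only its verification is shortened here.

\begin{example}
\label{exa:linfty}
There is a positive, mean ergodic contraction $T$ on $\ell^\infty$ which is not weakly almost periodic and has no mean ergodic even power.
\end{example}

\begin{proof}
Identify $\ell^\infty$ with $\ell^\infty\times\ell^\infty$ and let $a\coloneqq(1-\frac1k)_{k\in\N}$. With coordinatewise products,
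\[ T(x,y)\coloneqq\Big(\frac{1-a}2\,x+\frac{1+a}2\,y,\ \frac{1+a}2\,x+\frac{1-a}2\,y\Big) \]
defines a positive contraction. It fixes the vectors $(u,u)$ and multiplies the vectors $(u,-u)$ by $-a$. Every vector is a sum of one of each kind, and $\abs{\sum_{n=0}^{N-1}(-a_k)^n}\le1$ for all $k$ and $N$. Hence $T$ is mean ergodic.

For $z\coloneqq(\one,-\one)$, the vectors $T^{2n}z=(a^{2n},-a^{2n})$ tend to $0$ coordinatewise. They all lie in the set $C\coloneqq\{(x,y):\lim_k x_k=1\}$, which is closed and convex, hence weakly closed, and does not contain $0$. So they have no weak cluster point. Likewise, for $r\in\N$ the averages $A_N(T^{2r})z$ lie in $C$ and tend to $0$ coordinatewise, so they do not converge in norm.
\end{proof}

A Banach lattice is a \emph{KB-space} if all increasing, norm bounded sequences of positive vectors converge in norm. We use the following textbook result \cite[Thm~2.4.12]{meyer1991}: \emph{a Banach lattice which is not a KB-space has a closed sublattice that is lattice isomorphic to $c_0$.} The theorem of Gerlach and Gl\"uck \cite[Thm~3.3]{gg2019}, in contrapositive form, reads as follows.

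\begin{thm}
\label{thm:KB}
If a countably order complete Banach lattice $E$ is not a KB-space, then some positive, power-bounded and mean ergodic operator on $E$ fails to be weakly almost periodic.
\end{thm}

We move one of the two examples into $E$ by means of the next lemma. The construction in its second case is that of \cite[Lem~3.4]{gg2019}. By starting from a single copy of $c_0$, we avoid the structure theory of order continuous norms.

\begin{lem}
\label{lem:retract}
Let $E$ be as in Theorem~\ref{thm:KB}. For $X=c_0$ or for $X=\ell^\infty$ there are positive operators $J\colon X\to E$ and $Q\colon E\to X$ with $QJ=\id_X$.
\end{lem}

\begin{proof}
Let $i$ be a lattice isomorphism of $c_0$ onto a closed sublattice of $E$. The images $u_k$ of the unit vectors are positive and pairwise disjoint, and $\inf_k\norm{u_k}>0$. By the Hahn--Banach theorem there is thus a bounded sequence of positive functionals $\phi_k$ with $\phi_k(u_k)=1$. Since $E$ is countably order complete, the band generated by $u_k$ has a band projection $P_k$. Replacing $\phi_k$ by $\phi_k\circ P_k$, we may assume that $\phi_k=\phi_k\circ P_k$; in particular, $\phi_k(u_l)=0$ for $l\neq k$. Define $Q\colon E\to\ell^\infty$ by $Qx\coloneqq(\phi_k(x))_k$.

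If $Q$ maps $E$ into $c_0$, then $X\coloneqq c_0$ and $J\coloneqq i$ have the required properties.

Otherwise $Qx\notin c_0$ for some $x\ge0$. Rescale $x$ and pass to a subsequence of the indices, also in the definition of $Q$, so that $\phi_k(x)\ge1$ for all $k$. The vectors $v_k\coloneqq P_kx/\phi_k(x)$ are pairwise disjoint, lie in $[0,x]$ and satisfy $\phi_k(v_k)=1$. For $b\in\ell^\infty_+$ the sums $\sum_{k=1}^n b_kv_k$ increase with $n$ and are dominated by $\norm{b}x$, so
\[ Jb\coloneqq\sup_{n\in\N}\sum_{k=1}^n b_kv_k \]
exists. This map is additive and positively homogeneous, and hence extends to a positive operator $J\colon\ell^\infty\to E$. Band projections preserve suprema, so $P_kJb=b_kv_k$ and thus $\phi_k(Jb)=b_k$. This means that $QJ=\id_{\ell^\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KB}]
Take $X$, $J$ and $Q$ from Lemma~\ref{lem:retract}, and let $T$ be the operator on $X$ from Example~\ref{exa:c0} or Example~\ref{exa:linfty}. As in \cite{gg2019}, consider the positive operator $S\coloneqq JTQ$ on $E$. We have $S^n=JT^nQ$ for $n\ge1$, so $S$ is power-bounded and mean ergodic. Moreover, $T^nz=QS^nJz$ for all $z\in X$. Every orbit of $T$ is therefore the image of an orbit of $S$ under the weakly continuous map $Q$. Since $T$ is not weakly almost periodic, neither is $S$.
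\end{proof}

\section{A mean ergodic theorem for powers}
\label{sec:powers}

The last result of Gerlach and Gl\"uck \cite[Thm~4.1]{gg2019} was not needed above. Their proof excludes unimodular eigenvalues of the adjoint. The standard domination of averages, which they use only to obtain a uniform bound, already gives the whole statement.

\begin{thm}
If $T$ is a positive operator on a Banach lattice and $A_N(T)\to0$ strongly, then $A_N(T^r)\to0$ strongly for each $r\in\N$.
\end{thm}

\begin{proof}
For $x\ge0$ we have $0\le A_N(T^r)x\le r\,A_{rN}(T)x\to0$, and the positive vectors span the space.
\end{proof}

\end{document}
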